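# Weak boson scattering beyond next-to-leading order in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** QCD corrections to electroweak $VVjj$ production are known only at next-to-leading order. The structure-function method used for Higgs production does not apply directly, because weak bosons are also radiated from the quark lines. We use Ward identities to absorb this radiation into a gauge-invariant vertex that couples to one quark current from each proton. At every order in $\alpha_s$, the remainder is power suppressed for large rapidity gaps and for hard boson scattering. This gives the factorizable NNLO and N³LO corrections at leading power, with off-shell effects and lepton correlations included. For same-sign $W$ pairs at large gaps, the $K$ factor is a product of two deep-inelastic $K$ factors and does not depend on the model of electroweak symmetry breaking.

## 1. Introduction

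The production of two weak bosons between two forward jets tests how the electroweak symmetry is broken. New physics would appear in the shapes of distributions, so the effect of QCD on these shapes has to be known.

Jäger et al. [1] reviewed the next-to-leading order (NLO) QCD calculations [2] for the Standard Model (SM) and a warped Higgsless model. They found small corrections to the rates and noticeable changes of shape, which are reduced when the scale is set by the momentum transfer on each quark line. Since then the NLO corrections have been completed by their electroweak and mixed parts [3,4], and $W^+W^+jjj$ production has been computed at NLO [5]. To our knowledge there is no NNLO result for $VVjj$ production. An exact one would need two-loop amplitudes with three off-shell bosons on a quark line.

Higgs production by weak boson fusion is much better known. There each proton couples to a single current, and the cross section is a product of deep-inelastic structure functions [6]. This has led to NNLO [7,8] and N³LO [9] predictions. For $VVjj$ production the graphs with one current per proton are not gauge invariant, and they cancel strongly against graphs with radiation from the quarks [10].

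Here we overcome this obstacle. We split the amplitude exactly into a gauge-invariant structure-function term and a remainder, and show that the remainder is power suppressed to all orders in $\alpha_s$ in two limits.

The first limit is that of large rapidity gaps. The jet transverse momenta may then be as large as the diboson mass, and radiation from the quarks is not suppressed. The second is the limit of the effective $W$ approximation [11], in which the boson fluxes are already known to be given by structure functions [12]. One formula covers both.

The construction borrows from the use of Wilson lines to define off-shell gluon amplitudes [13]. The underlying mechanism is the one behind the Adler sum rule [14] and the fixed pole of current algebra [15].

## 2. Outline of the Calculation

We consider $pp\to4\ \text{leptons}+X$ at lowest order in the electroweak couplings and at any order in $\alpha_s$. We use the factorizable approximation, in which the two protons interact with independent copies of QCD. At NLO this is the approximation of Ref. [1]. Electroweak bosons are coupled to the first two quark generations, which are massless. Amplitudes refer to incoming partons and are dimensionally regularized.

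Proton $i$, with momentum $P_i$, turns into a hadronic system $X_i$. We define

$$
q_i=P_i-P_{X_i},\qquad Q_i^2=-q_i^2,\qquad x_i=\frac{Q_i^2}{-2P_i\cdot q_i},\qquad \hat p_i=x_iP_i-q_i . \tag{1}
$$

The momentum $q_i$ includes any bosons radiated from the quark line, so it need not flow through a single propagator. The $\hat p_i$ are light-like and equal the jet momenta at leading order (LO).

The leptons carry total momentum $k=q_1+q_2$, with mass $M$, transverse mass $M_T$ and rapidity $Y$. We write vectors as $a=a^+n_1+a^-n_2+a_T$, where $n_i\propto P_i$ and $n_1\cdot n_2=1$. Note that $n_1\cdot q_1=-P_{X_1}^-<0$.

**An exact decomposition.** Let $A_\mu=A^a_\mu t^a$ be the $SU(2)\times U(1)$ field with the couplings absorbed, and let $J^{a\mu}$ be the quark currents. All QCD corrections on side $i$ are contained in the connected amplitude in an external field,

$$
iW_i[A]=\langle X_i|\,T\exp\Big(i\!\int\! d^4x\,J^a\!\cdot A^a\Big)|P_i\rangle=i\sum_m W_i^{(m)}[A], \tag{2}
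$$

where $W^{(m)}_i$ contains $m$ currents. The full amplitude $\mathcal M$ is the sum of electroweak tree graphs with $W_1$ and $W_2$ as vertices.

The functional $W_i$ is invariant under gauge transformations of $A$. Indeed, the quarks are massless, the gluonic anomalies cancel within each generation, and terms in which the transformation acts on an external quark have no pole at that quark's mass shell. This invariance is a property of QCD and is unaffected by electroweak symmetry breaking.

We may therefore choose a different gauge in each of the two vertices:

$$
W_i[A]=W_i[\mathcal A_i],\qquad \mathcal A_{i\mu}=U_i^{-1}(A_\mu+i\partial_\mu)U_i,\qquad n_i\cdot\partial\,U_i=i\,n_i\cdot A\,U_i . \tag{3}
$$

The field $\mathcal A_i$ lies in the Lie algebra and obeys $n_i\cdot\mathcal A_i=0$. It is gauge invariant, because a gauge transformation $g$ sends $U_i$ to $gU_i$.

To make it explicit, take $A=\sum_r a_re^{-il_r\cdot x}$, drop the index $i$, and set $L_{rs}=l_r+\dots+l_s$. The ordered coefficients of $U$ and its inverse satisfy

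$$
U_{1\dots s}=-\frac{n\cdot a_1}{n\cdot L_{1s}}\,U_{2\dots s},\qquad (U^{-1})_{1\dots s}=(U^{-1})_{1\dots s-1}\,\frac{n\cdot a_s}{n\cdot L_{1s}} .
$$

The part of $\mathcal A$ that is linear in each of $a_1,\dots,a_s$ is therefore

$$
\mathcal A_\mu=\sum_{\rm perm.}\sum_{j=1}^{s}\Big[\prod_{r<j}\frac{n\cdot a_r}{n\cdot L_{1r}}\Big]\Big[a_{j\mu}-L_{js,\mu}\frac{n\cdot a_j}{n\cdot L_{js}}\Big]\Big[\prod_{r>j}\frac{-n\cdot a_r}{n\cdot L_{rs}}\Big], \tag{4}
$$

with matrices ordered by increasing index. For $VVjj$ production only $s\le3$ occurs.

No denominator in Eq. (4) vanishes in the interior of phase space. In a tree graph only one of the lines leaving $W_1$ leads to $W_2$. A proper subset of these lines therefore carries either the momentum $k_S$ of a set of leptons or $q_1-k_S$. In both cases

$$
|n_1\cdot L|\ \ge\ k_S^->0 . \tag{5}
$$

The only other denominator is $n_1\cdot q_1$. It occurs only in $W_1^{(1)}$, in the $j=1$ term of Eq. (4), where it multiplies $q_{1\mu}$. This term drops out by current conservation, and we omit it from now on. The same holds on side 2.

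Expanding Eq. (3) in the number of currents gives the exact decomposition

$$
\mathcal M=\mathcal M_{\rm SF}+\mathcal R,\qquad \mathcal M_{\rm SF}=j_1^{a\mu}j_2^{b\nu}\,V^{ab}_{\mu\nu},\qquad j_i^{a\mu}=\langle X_i|J^{a\mu}(0)|P_i\rangle . \tag{6}
$$

Up to a phase, $V^{ab}_{\mu\nu}$ is the Fourier transform of the tree-level matrix element $\langle4\ell|T\mathcal A^a_{1\mu}\mathcal A^b_{2\nu}|0\rangle$. It follows from the ordinary Feynman rules and Eq. (4). It includes the non-resonant graphs and does not depend on $\alpha_s$.

The remainder $\mathcal R$ collects the terms $W_1^{(m_1)}[\mathcal A_1]\,W_2^{(m_2)}[\mathcal A_2]$ with $m_1\ge2$ or $m_2\ge2$. Every term is separately gauge invariant.

**Size of the remainder.** We consider two limits, each with a small parameter $\varepsilon$.

- **(A) Large rapidity gaps.** The lepton momenta, $q_{iT}$ and $x_i$ are fixed, while $z_1=k^+/(x_1P_1^+)$ and $z_2=k^-/(x_2P_2^-)$ tend to zero. Then $z_i\simeq(M_T/|q_{iT}|)\,e^{-\Delta y_i}$, where $\Delta y_i$ is the rapidity distance between $\hat p_i$ and $k$. We set $\varepsilon=\max z_i$. The electroweak model is arbitrary, provided the light quarks couple only through the currents $J^a$.
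- **(B) Hard boson scattering in the SM.** The leptons form two pairs. The pair masses, the $Q_i$ and the electroweak masses are of order $\varepsilon M$. The $x_i$, the $z_i$ and the scattering angle of the pairs are fixed and generic.

Below, $O(\varepsilon)$ allows for powers of $\ln\varepsilon$. Our main statement is the following.

> *For $W^\pm W^\pm jj$ production, in both limits and at every order in $\alpha_s$, the remainder $\mathcal R$ is of relative order $\varepsilon$. This holds for amplitudes and for cross sections at fixed $q_1,q_2$. In the other channels it holds for all graphs of $\mathcal R$ except those with electroweak bosons attached to closed quark loops.*

The excepted graphs first contribute at NNLO. The derivation uses the standard power counting by momentum regions, for the Regge limit [16] in case (A) and for wide-angle scattering [17] in case (B).

**Limit (A).** The system $X_1$ is boosted by a factor of order $1/z_1$ relative to the leptons. Hence $j_1^\mu=j_1^+n_1^\mu+O(1)$ with $j_1^+\sim1/z_1$. By Eq. (5), $V$ has a finite limit, and so $\mathcal M_{\rm SF}\sim1/(z_1z_2)$.

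Now consider $W_1^{(m)}[\mathcal A_1]$ with $m\ge2$. By Eqs. (4) and (5), its external fields stay finite as $z_1\to0$ and satisfy

$$
n_1\cdot\mathcal A_1(l_r)=0,\qquad n_1\cdot\sum_{r\in I}l_r\neq0 \tag{7}
$$

for every non-empty proper subset $I$, also in the limit. We must show that this vertex does not grow like a power of $1/z_1$.

In any momentum region, the rapidity range $\ln(1/z_1)$ divides into intervals that contain no collinear lines. An interval of length $\delta$ separates a fast set of lines, containing the incoming parton, from a slow set, containing the external fields. The two sets are connected by exchanged propagators or by hard subgraphs. The dependence on $\delta$ has three sources.

1. The two Lorentz-contracted sets overlap in an area of order $e^{-\delta}$ in the longitudinal plane of position space. Each connection after the first therefore costs $e^{-\delta}$. The slow set cannot split into pieces that scatter independently, since each piece would have to conserve minus momentum, contrary to Eq. (7).

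2. An exchanged line of spin $\sigma$ gives at most $e^{\sigma\delta}$, from the relative boost of its two ends.

3. A hard subgraph has virtualities of order $e^\delta$. Dimensional analysis and the boosts of its external fields give $e^{(2-\tau/2)\delta}$, where $\tau$ is their total twist.

To bound $\tau$, recall that quarks and transverse vector fields have twist one. Gluon components of twist zero only supply Wilson lines once the graphs are summed. The twist-zero component of an external field is $n_1\cdot\mathcal A_1$, which vanishes.

The large momenta entering a connection from either side add up to zero. If one side consists of a single field, that field carries no large momentum and is an exchanged line, as in item 2. An external field cannot play this role, by Eq. (7). Every other connection has at least two fields on each side, so $\tau\ge4$.

With $n_g$ exchanged gluons, $n_q$ exchanged quarks and $n_h$ hard subgraphs, the interval thus contributes $e^{\omega\delta}$, where

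$$
\omega\ \le\ -(n_g+n_q+n_h-1)+n_g+\tfrac12n_q\ =\ 1-\tfrac12n_q-n_h . \tag{8}
$$

Power growth requires $n_h=0$ and $n_q\le1$. If $n_h=0$, all currents are attached to quark lines of the slow set. Quark number conservation makes $n_q$ even, so $n_q=0$. All currents then lie on closed quark loops, and no electric charge is transferred to $X_1$. For all other graphs $\omega\le0$ in every interval, and $W_1^{(m)}$ grows at most logarithmically.

Integrating over $X_1$ at fixed $q_1$ does not change this result. Every parton in $X_1$ has minus momentum below $|q_1^-|=O(z_1)$. A parton emitted from the slow set therefore has a longitudinal phase space of at most $e^{-\delta}$. Soft gluons can compensate this and produce logarithms. A quark costs $e^{-\delta}$ in the rate, or $e^{-\delta/2}$ per amplitude, so it can be counted in $n_q$.

In $W^+W^+$ production the two protons lose two units of charge in total. If each loses one unit, the closed-loop exception occurs on neither side. Otherwise one side loses at least two units. That side needs $m\ge2$ and grows at most logarithmically, while the other grows at most linearly by Eq. (8). Hence

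$$
\mathcal R=O(1/z_1)+O(1/z_2),
$$

which establishes the statement in limit (A).

**Limit (B).** Since each term of Eq. (6) is gauge invariant, we may evaluate it in a generic axial gauge. There the massive bosons of the SM obey ordinary power counting, with longitudinal states counted as scalars [11].

There are four collinear sectors: the two hadronic systems and the two lepton pairs. A region in which $N$ physically polarized collinear lines enter the hard subgraph is suppressed by $\varepsilon^{N-4}$ relative to one with a single line from each sector [17]. Soft gluons add only logarithms.

For $N=4$, all four lines are electroweak bosons. In $W^\pm W^\pm$ production this follows from charge and quark number conservation. In the other channels, a lepton pair can couple to a single gluon only through a closed quark loop. Once such graphs are excluded, color conservation in each copy of QCD also forbids a single parton from a hadronic sector.

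The leading regions therefore contain electroweak propagators of momenta $q_1$ and $q_2$. A term with $m_i\ge2$ has no propagator of momentum $q_i$. Thus $\mathcal R$ has $N\ge5$, which completes the derivation.

**Checks.** At tree level, a quark scattering from $p\propto n$ to $p'$ in two fields has the amplitude

$$
T(a_1,a_2)=-\bar u(p')\,\gamma\!\cdot\! a_2\,\frac{\gamma\cdot(p+l_1)}{(p+l_1)^2}\,\gamma\!\cdot\! a_1\,u(p)+(1\leftrightarrow2).
$$

Write $a_r=e_r+l_rc_r$ with $c_r=n\cdot a_r/n\cdot l_r$. The Dirac equation gives

$$
T(a_1,a_2)=\bar u(p')\gamma^\mu\Big([c_1,a_{2\mu}]+[c_2,a_{1\mu}]+l_{1\mu}[c_1,c_2]\Big)u(p)+T(e_1,e_2). \tag{9}
$$

The first term is a single current contracted with Eq. (4) for $s=2$, and it grows like $p^+$. In the second term $p$ drops out of the propagator numerator, because $p\cdot e_r=0$. This term stays finite as $p^+\to\infty$, in agreement with Eq. (8).

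A check at loop level is provided by forward matrix elements. There the dominance of the commutator term is equivalent to the Adler sum rule, whose freedom from QCD corrections has been verified through three loops [18].

## 3. Results

**Cross section.** Squaring $\mathcal M_{\rm SF}$ and summing over $X_i$ gives the spin-averaged tensors of deep-inelastic scattering,

$$
H_i^{a\mu,a'\mu'}=\frac1{4\pi}\sum_{X_i}(2\pi)^4\delta^4(P_i-q_i-P_{X_i})\,j_i^{a\mu}\,(j_i^{a'\mu'})^* .
$$

With $S=2P_1\cdot P_2$ and the four-lepton phase space $d\Phi_4$, we obtain

$$
d\sigma_{\rm SF}=\frac{(4\pi)^2}{2S}\,\frac{d^4q_1}{(2\pi)^4}\frac{d^4q_2}{(2\pi)^4}\,d\Phi_4(k)\;H_1^{a\mu,a'\mu'}H_2^{b\nu,b'\nu'}\,V^{ab}_{\mu\nu}\,\big(V^{a'b'}_{\mu'\nu'}\big)^* . \tag{10}
$$

Within the scope of the main statement, $d\sigma=d\sigma_{\rm SF}\,[1+O(\varepsilon)]$ at every order. All QCD corrections reside in the structure functions $F_{1,2,3}(x_i,Q_i^2)$, whose coefficient functions are known through three loops [19]. Equation (10) thus gives the N³LO corrections, differential in the lepton momenta and in the $\hat p_i$.

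In limit (A) the formula simplifies. We have $H^{\mu\mu'}=(2x/Q^2)F_2\,P^\mu P^{\mu'}$, up to terms with at most one factor of $P$. We also have

$$
Q_i^2\to q_{iT}^2,\qquad dq_1^-\to\frac{Q_1^2}{2P_1^+}\frac{dx_1}{x_1^2},\qquad dq_2^+\to\frac{Q_2^2}{2P_2^-}\frac{dx_2}{x_2^2},\qquad dq_1^+dq_2^-\to\tfrac12\,dM^2dY .
$$

Let $\Gamma^{ab}$ be the limit of $n_1^\mu n_2^\nu V^{ab}_{\mu\nu}$. At leading power,

$$
d\sigma=\frac{\Gamma^{ab}\,(\Gamma^{a'b'})^*}{2(2\pi)^6}\,F_2^{aa'}(x_1,Q_1^2)\,F_2^{bb'}(x_2,Q_2^2)\,\frac{dx_1}{x_1}\frac{dx_2}{x_2}\,d^2q_{1T}\,d^2q_{2T}\,dM^2\,dY\,d\Phi_4 . \tag{11}
$$

**The $K$ factor.** For $W^+W^+$ production only one current contributes on each side, so $\Gamma$ cancels in the ratio to LO:

$$
K\equiv\frac{d\sigma}{d\sigma_{\rm LO}}=\prod_{i=1}^2\frac{F_2^{W^-}(x_i,Q_i^2)}{2x_i\,f(x_i,\mu_i^2)}+O(\varepsilon),\qquad f=u+c+\bar d+\bar s . \tag{12}
$$

Here $\mu_i$ are the factorization scales of the LO prediction. The charged-current structure functions have their conventional normalization. For four flavors,

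$$
\frac1xF_2^{W^\mp}=C_{2,q}\otimes\Sigma+C_{2,g}\otimes g\ \pm\ C_{2,-}\otimes\big[(u-\bar u)+(c-\bar c)-(d-\bar d)-(s-\bar s)\big], \tag{13}
$$

where $\Sigma$ is the quark singlet distribution and the $C_2$ are given through $\alpha_s^3$ in Ref. [19].

At fixed $x_i$ and $Q_i$, the $K$ factor in Eq. (12) is independent of the lepton momenta, the diboson mass and the $W$ polarizations. It is the same in the SM, with anomalous gauge couplings, and in Higgsless models with brane-localized light quarks. Integrated $K$ factors differ between these models only through the weights they give to $x_i$ and $Q_i$.

Equation (12) also accounts for the scale choice favored in Ref. [1] and extends it to all orders. For $\mu_i=Q_i$, the coefficients in Eq. (13) contain no logarithm of $Q_i/m_W$ or $Q_i/M$. For a fixed scale,

$$
K\big|_{\mu_i=m_W}=K\big|_{\mu_i=Q_i}\;\prod_{i=1}^2\frac{f(x_i,Q_i^2)}{f(x_i,m_W^2)} . \tag{14}
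$$

At large $x_i$ the extra factor falls with $Q_i\simeq|q_{iT}|$ and tilts the jet spectrum.

**Jet observables.** The approximation need only be used from NNLO on. It can be combined with a jet algorithm by the projection-to-Born method of Ref. [8].

Let $\mathcal O$ be an infrared-safe observable, including its cuts. Let $\hat{\mathcal O}$ be its value on the leptons and the two momenta $\hat p_i$. These form a Born configuration, since $x_1P_1+x_2P_2=\hat p_1+\hat p_2+k$. If the cuts confine Born configurations to limit (A) or (B), then

$$
\sigma[\mathcal O]=\int\Big(d\sigma_{\rm NLO}+\sum_{r\ge2}d\sigma_{\rm SF}^{(r)}\Big)\hat{\mathcal O}+\int d\sigma\,\big(\mathcal O-\hat{\mathcal O}\big)+O(\alpha_s^2\varepsilon)\,\sigma_{\rm LO}, \tag{15}
$$

where $d\sigma^{(r)}_{\rm SF}$ is the $\alpha_s^r$ term of Eq. (10).

The difference $\mathcal O-\hat{\mathcal O}$ vanishes unless an additional parton is resolved. At NNLO the second integral is therefore an NLO calculation of $VVjjj$ production with exact matrix elements, of the kind carried out for on-shell bosons in Ref. [5]. No new two-loop amplitude is needed. Equation (15) reduces the factorizable QCD error of the NLO predictions from $O(\alpha_s^2)$ to $O(\alpha_s^2\varepsilon)+O(\alpha_s^3)$.

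**Virtual amplitudes.** When each $X_i$ is a single quark, a charged current $j_i$ equals its Born value times the quark form factor $\mathcal F(Q_i^2)$. In both limits the same-sign amplitude is therefore

$$
\mathcal M=\mathcal F(Q_1^2)\,\mathcal F(Q_2^2)\,\mathcal M_{\rm Born}\,[1+O(\varepsilon)] . \tag{16}
$$

This includes all graphs with two or three bosons on a quark line. Since $\mathcal F$ is known through four loops [20], so is the factorizable amplitude at leading power.

**A sum rule.** Let $\sigma_{\pm\pm}$ denote $d\sigma/dQ_1^2dQ_2^2$ for $W^\pm W^\pm$ production in limit (A), at $Q_1=Q_2=Q$ and integrated over $x_i>x_0$. We use the same lepton cuts for both charges and take them to be symmetric under reflection in a plane containing the beams.

In a CP-conserving model, Eq. (11) gives

$$
\sigma_{\pm\pm}=N_\pm^2\,\hat\sigma,\qquad N_\pm=\int_{x_0}^1\frac{dx}{2x}\,F_2^{W^\mp}(x,Q^2),
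$$

where $\hat\sigma$ is the corresponding Born cross section for $uc\to ds+4\ell$ at infinite energy. The Adler sum rule [14] states that $N_+-N_-\to1$ as $x_0\to0$. Taking this limit after limit (A), we find

$$
\sqrt{\sigma_{++}}-\sqrt{\sigma_{--}}\ \longrightarrow\ \sqrt{\hat\sigma}. \tag{17}
$$

The right-hand side contains neither $\alpha_s$ nor parton distributions.

## 4. Summary and Conclusions

We have extended the structure-function method to weak boson scattering with radiation from the quark lines. The decomposition (6) is exact, and all-order power counting shows that its remainder is suppressed at large rapidity gaps and in hard boson scattering. This determines the factorizable QCD corrections at leading power through N³LO for observables built from the leptons and the projected jets. For general jet observables it reduces the NNLO corrections to one-loop technology and known structure functions.

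These results are not an exact NNLO calculation. We have made no numerical study, and the size of the power corrections for LHC cuts remains to be determined. It can be tested by comparing Eq. (10) with the existing LO and NLO results.

Color exchange between the protons is not included. In Higgs production it changes the fiducial rate by about $-0.4\%$ [21]. In channels other than $W^\pm W^\pm jj$, the graphs of the remainder with electroweak bosons on closed quark loops must also be added separately.
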